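\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\coker}{coker}
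\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Which noncommutative tori carry a given quantum symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs $(k,\Theta)$ for which the fusion category $\SU(2)_k$ acts on the noncommutative torus $A_\Theta$, simple or not, and we find the least dimension of such a torus. More generally, we show that ordered K-theory decides whether a unitary fusion category acts on a given simple noncommutative torus, provided that the fusion ring has one generator or the range of the trace has small rank. Without such a hypothesis this fails in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

A unitary fusion category is a finite system of symmetries which can be composed but need not be invertible. Such a category $\cC$ \emph{acts} on a unital C*-algebra $A$ through a unitary tensor functor from $\cC$ to the category $\Bim(A)$ of bimodules. Fully faithful functors play the role of outer actions.

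On the hyperfinite $\mathrm{II}_1$ factor these actions are understood through subfactor theory \cite{Po}. On a simple nuclear C*-algebra even existence is delicate. The fusion ring $\Z[\cC]$ has to act on K-theory, and the associator can create further obstructions \cite{EGP,Iz2}. Inductive limits of finite-dimensional actions are classified in \cite{CHJ}. Kitamura has realized many modules over fusion rings on Kirchberg algebras \cite{Kit1}, and has shown that the representation category of a finite quantum group acts on every classifiable C*-algebra \cite{Kit2}. Much less is known about a prescribed stably finite algebra and a category with irrational dimensions.

Noncommutative tori are the basic test case. For a real skew-symmetric $n\times n$ matrix $\Theta$ with $n\ge2$, let $A_\Theta$ be the universal C*-algebra of unitaries $U_1,\dots,U_n$ with $U_lU_j=e^{2\pi i\Theta_{jl}}U_jU_l$. Its $K_0$-group is $\Z^{2^{n-1}}$, and all tracial states induce the same map $\tau\colon K_0(A_\Theta)\to\R$. Throughout the paper we write
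\[
T=\tau(K_0(A_\Theta)),\qquad t=\rank T,\qquad \nu=n-\dim_\Q\{x\in\Q^n:\Theta x\in\Q^n\}.
\]
The group $T$ is generated by $1$ and the Pfaffians of the principal submatrices of $\Theta$ of even size \cite{El}. The algebra $A_\Theta$ is simple exactly when $\nu=n$, and $\Theta$ is then called \emph{nondegenerate}.

C.~Jones showed that cyclic groups act with any anomaly on every irrational rotation algebra \cite{Jo}. Evans and Jones \cite{EJ} took up the non-invertible case. They proved that $\SU(2)_k$ acts on no noncommutative torus if $k+2$ is prime and $k+1$ is not a power of $2$. They also constructed actions of Haagerup--Izumi categories, of the even part of $E_8$ and of $\PSU(2)_{15}$, each on one specially chosen torus. We ask, for a given category, for the full list of tori on which it acts. For $\SU(2)_k$ we obtain the complete answer.

\begin{thm}\label{thm:su2}
Let $k\ge2$, and let $S_k$ be the additive monoid generated by the integers $\lfloor p/2\rfloor$, where $p$ runs over the primes dividing $k+2$.
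\begin{enumerate}
\item For arbitrary $\Theta$, the category $\SU(2)_k$ acts on $A_\Theta$ if and only if
\[
2\cos\Big(\frac{\pi}{k+2}\Big)\,T\subseteq T\qquad\text{and}\qquad 2^{\nu-1}-t\in S_k .
\]
If $A_\Theta$ is simple, the action can be chosen fully faithful.
\item The least dimension of a noncommutative torus on which $\SU(2)_k$ acts is the least $n$ with $2^{n-1}-\frac12\varphi(2k+4)\in S_k$, where $\varphi$ is Euler's function. If there is no such $n$, there is no such torus.
\end{enumerate}
\end{thm}

When $k+2$ is prime, $\frac12\varphi(2k+4)=\frac{k+1}2$ generates $S_k$, so the no-go theorem of \cite{EJ} is a special case. The remaining category $\SU(2)_1$ acts on every noncommutative torus (Remark \ref{rem:examples}).

The existence half comes from a result on general fusion categories. Let $S(\cC)$ be the set of dimensions of finite-dimensional modules over the $\Q$-algebra $\Q[\cC]$, including $0$. Let $d$ denote the Frobenius--Perron dimension.

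\begin{thm}\label{thm:general}
Let $\cC$ be a unitary fusion category of rank $r$, and let $\Theta$ be a nondegenerate $n\times n$ matrix. If $\cC$ acts on $A_\Theta$, then
\begin{equation}\label{eq:K}\tag{K}
d(Y)\,T\subseteq T\ \text{ for all }Y\in\cC,\qquad\text{and}\qquad 2^{n-1}-t\in S(\cC).
\end{equation}
Conversely, \eqref{eq:K} implies that $\cC$ has a fully faithful action on $A_\Theta$ in each of the following cases:
\begin{enumerate}
\item[(a)] the ring $\Z[\cC]$ is generated by one element;
\item[(b)] $2^{n-1}\ge r^2(t+r^2)$.
\end{enumerate}
\end{thm}

One would like \eqref{eq:K} to be sufficient always, or at least for large $n$. This is false. By Theorem \ref{thm:anomaly}, there is a category with the fusion rules of the group $A_5$ which, for every $n$ and almost every $\Theta$, satisfies \eqref{eq:K} and does not act on $A_\Theta$. In particular, no criterion in terms of the fusion ring can cover all categories.

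Our strategy is to write $K_0(A_\Theta)$ as the cokernel of a square matrix over a fusion ring. We turn this matrix into a symmetry of an AF-action, take the crossed product, and identify the result by classification. Realizing a module through a presentation is an idea from the purely infinite setting, used by Katsura \cite{Ka} for finite groups and by Kitamura \cite{Kit1} for fusion categories. Here we also have to control order and traces, which we do by a factorization in the spirit of \cite{EHS}. In the stationary construction of \cite{EJ}, the rank of $K_1$ is the rank of a module category. Passing to cokernels removes this constraint, but we do not claim that our actions are AT-actions in the sense of \cite{EJ}. Degenerate $\Theta$ require a further no-go result, which rests on the classification of Coxeter graphs.

We also obtain the following complete lists.
\begin{enumerate}
\item (Section \ref{sec:su2}). For $k\ge2$, the category $\SU(2)_k$ acts on an irrational rotation algebra $A_\theta$ exactly when $k\le4$ and $\theta$ is $GL_2(\Z)$-equivalent to $2\cos\frac{\pi}{k+2}$.
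\item (Section \ref{sec:other}). A generalized Haagerup category, the even part of $E_8$, or $\PSU(2)_{15}$ acts on $A_\Theta$ exactly when $T$ is stable under multiplication by the dimensions of its objects.
\end{enumerate}

\section{Actions of fusion categories with prescribed K-theory}

For a unital C*-algebra $A$, the objects of $\Bim(A)$ are the $A$-$A$ correspondences that are finitely generated projective as right Hilbert modules, and $\boxtimes$ is the relative tensor product. An action $F$ of $\cC$ comes with unitaries $\mu_{Y,Y'}\colon F(Y)\boxtimes F(Y')\to F(Y\otimes Y')$. It makes $K_0(A)$ a right $\Z[\cC]$-module by $[E]\cdot Y=[E\boxtimes F(Y)]$. Actions can be transported along Morita equivalences. An action on $A$ also gives one on $A\otimes A'$ for any unital $A'$, namely the \emph{tensor extension} $Y\mapsto F(Y)\otimes A'$ of \cite{EJ}.

A vector $\xi$ in a bimodule is \emph{central} if $a\xi=\xi a$ for all $a\in A$. By Frobenius reciprocity, an action on a simple algebra is fully faithful if and only if $F(Y)$ has no nonzero central vector for each simple $Y\not\cong\one$. For such an action and such $Y$, applying slice maps shows that
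\begin{equation}\label{eq:slice}
\text{no nonzero vector of $F(Y)\otimes A'$ commutes with $A\otimes1$.}
\end{equation}

We obtain actions from module categories in the usual way. Let $\cE$ be a right $\cC$-module C*-category. Suppose that $m\in\cE$ is a \emph{generator}, meaning that every identity $1_x$ is a finite sum $\sum\xi_i\xi_i^*$ with $\xi_i\colon m\to x$. Then $\cC$ acts on $A=\End(m)$ by
\begin{equation}\label{eq:action}
F(Y)=\Hom(m,m\otimes Y),\quad a\xi a'=(a\otimes1_Y)\circ\xi\circ a',\quad \langle\xi,\eta\rangle=\xi^*\eta,\quad \mu(\xi\boxtimes\eta)=(\xi\otimes1)\eta .
\end{equation}
An object $x$ defines the class $[\Hom(m,x)]\in K_0(A)$, compatibly with the action of $\Z[\cC]$.

For the rest of this section, fix an indecomposable finitely semisimple unitary right $\cC$-module category $\cM$. Let $\cD$ be the dual fusion category, acting on $\cM$ from the left, and let $K=K_0(\cM)$, a $\Z[\cD]$-$\Z[\cC]$ bimodule. The main example is $\cM=\cD=\cC$. The categories $\cD,\cM,\cM^{op},\cC$ form a rigid C*-2-category. We denote its dimension function by $d$, and apply $d$ to matrices entrywise. Put
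\[
\Omega=\sum_{W\in\Irr(\cD)}d(W)\,W,\qquad \Omega_\cM=\sum_{z\in\Irr(\cM)}d(z)\,z .
\]
Frobenius reciprocity gives
\begin{equation}\label{eq:regular}
\Omega\, a=d(a)\,\Omega\quad(a\in\Z[\cD]),\qquad \Omega\, x=d(x)\,\Omega_\cM\quad(x\in K).
\end{equation}
\emph{Coefficients} always refer to the bases of simple objects. A $b\times b$ matrix over $\Z[\cD]$ with nonnegative coefficients defines a $\cC$-module functor $\cM^b\to\cM^b$, unique up to unitary isomorphism. Products of matrices correspond to composites of functors.

\subsection{AF-actions with a symmetry}

Call a row vector $\lambda\in\R^q$ \emph{dense} if the group $\sum_i\lambda_i\,d(\Z[\cD])$ is dense in $\R$. The first lemma supplies the connecting maps of our inductive limits.

\begin{lem}\label{lem:factor}
Let $\lambda\in\R^q$ be dense and put $b=3q+1$. There is a constant $c$ such that for every $N>0$ there are $v\in M_{b\times q}(\Z[\cD])$ and $u\in M_{q\times b}(\Z[\cD])$ satisfying:
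\begin{enumerate}
\item $uv=1$;
\item all entries of the row $\lambda\,d(u)$ are strictly positive;
\item all coefficients of $v_{ji}-N\lambda_i\Omega$ have absolute value at most $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $c_0=\sum_Wd(W)$ and fix an integer $c_1>qc_0$. Choose a row $w\in\Z[\cD]^q$ whose coefficients are within $1$ of those of $N\lambda\Omega$. Let $v$ have the rows $w$, $w+\varepsilon_i$ and $w\pm c_1\varepsilon_i$ for $1\le i\le q$, where the $\varepsilon_i$ are the standard rows. Then (3) holds with $c=c_1+1$. Each $\varepsilon_i$ is a difference of two rows of $v$, so there is an integer matrix $u_0$ with $u_0v=1$.

The $\ell^1$-distance from $Nd(\Omega)\lambda$ to $d(w)$ is at most $qc_0<c_1$. Hence $Nd(\Omega)\lambda$ lies in the interior of the convex hull of the rows of $d(v)$. It follows that $\lambda=s\,d(v)$ for a strictly positive row $s\in\R^b$.

For any $y\in M_{q\times b}(\Z[\cD])$, the matrix $u=u_0+y(1-vu_0)$ satisfies (1), and
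\[
\lambda\,d(u)=\lambda\,d(u_0)+\lambda\,d(y)\,\big(1-d(v)d(u_0)\big).
\]
If $\lambda\,d(y)$ is replaced by $s$, the right side becomes $s$. Since $\lambda$ is dense, the rows $\lambda\,d(y)$ are dense in $\R^b$. So a suitable $y$ gives (2).
\end{proof}

The second lemma is a standard identity, which we use in place of Ocneanu compactness to prove full faithfulness. For $x,z\in\Irr(\cM)$, $W\in\Irr(\cD)$ and $\xi\colon x\to x\otimes Y$, put
\[
\Phi_{W,z}(\xi)=\sum_\alpha(\alpha^*\otimes1_Y)(1_W\otimes\xi)\,\alpha\ \in\Hom(z,z\otimes Y),
\]
where $\alpha$ runs over an orthonormal basis of isometries $z\to W\otimes x$.

\begin{lem}\label{lem:kill}
If $Y\in\cC$ is simple and $Y\not\cong\one$, then $\sum_Wd(W)\,\Phi_{W,z}(\xi)=0$.
\end{lem}

\begin{proof}
Let $R_x\colon\one\to\bar x\otimes x$ be part of a standard solution of the conjugate equations. We may take
$\alpha=(d(z)/d(W))^{1/2}(\beta^*\otimes1_x)(1_z\otimes R_x)$,
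where $\beta$ runs over an orthonormal basis of isometries $W\to z\otimes\bar x$. Since $\sum_{W,\beta}\beta\beta^*=1$, the sum in question equals
\[
d(z)\,1_z\otimes\big[(R_x^*\otimes1_Y)(1_{\bar x}\otimes\xi)R_x\big].
\]
The bracket lies in $\Hom(\one,Y)=0$.
\end{proof}

\begin{defn}
A \emph{symmetry} of an action $F$ on $A$ is an invertible bimodule $H\in\Bim(A)$ together with unitary bimodule maps $e_Y\colon H\boxtimes F(Y)\to F(Y)\boxtimes H$, natural in $Y$, such that
\begin{equation}\label{eq:hexagon}
e_{Y\otimes Y'}(1\boxtimes\mu_{Y,Y'})=(\mu_{Y,Y'}\boxtimes1)(1\boxtimes e_{Y'})(e_Y\boxtimes1).
\end{equation}
It induces the automorphism $[E]\mapsto[E\boxtimes H]$ of $K_0(A)$.
\end{defn}

\begin{prop}\label{prop:AF}
Let $\lambda\in\R^q$ be dense, and let $\gamma\in GL_q(\Z[\cD])$ satisfy $\lambda\,d(\gamma)=\lambda$. Define $\sigma\colon K^q\to\R$ by $\sigma(x)=\sum_i\lambda_id(x_i)$, and let $x^0\in K^q$ satisfy $\sigma(x^0)=1$. Then $\cC$ has a fully faithful action on a simple unital AF-algebra $A$ with unique trace $\tau_A$ such that
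\[
(K_0(A),[1],\tau_A)\cong(K^q,x^0,\sigma)
\]
by an isomorphism of $\Z[\cC]$-modules. This action has a symmetry inducing $\gamma$.
\end{prop}

\begin{proof}
\emph{The inductive system.} We choose $N_1<N_2<\cdots$ recursively, tending to infinity, and let $u_n,v_n$ be the matrices of Lemma \ref{lem:factor} for $N_n$. Put $s_n=\lambda\,d(u_n)$ and
\[
X_n=v_{n+1}u_n,\qquad G_n^{\pm}=v_{n+1}\gamma^{\pm1}u_n .
\]
By \eqref{eq:regular}, for $x\in K^q$ we have
\begin{equation}\label{eq:asym1}
(v_nx)_j=N_n\,\sigma(x)\,\Omega_\cM+O(1),
\end{equation}
with an error bounded independently of $n$ and $N_n$. Since $\lambda\,d(\gamma)=\lambda$, we also have
\begin{equation}\label{eq:asym2}
(X_n)_{ji},\ (G_n^\pm)_{ji}=N_{n+1}\,s_{n,i}\,\Omega+O(1),
\end{equation}
with an error bounded independently of $N_{n+1}$. Our first requirement is that the $N_n$ are large enough for all coefficients of $v_1x^0$, $X_n$ and $G_n^\pm$ to be strictly positive. A second requirement appears below.

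Let $\cE=\cE(X_1,X_2,\dots)$ be the inductive limit of the module categories $\cM^b$ along the functors $X_n$. Its objects are the pairs $(n,x)$ with $x\in\cM^b$. Its morphism spaces are the completed limits of the morphism spaces between the images of these objects at later stages. Take $m_1\in\cM^b$ of class $v_1x^0$ and put $m_{n+1}=X_nm_n$, so that $m_n$ has class $v_nx^0$. Each $m_n$ contains every simple object of $\cM^b$, so $m=(1,m_1)$ generates $\cE$. Thus \eqref{eq:action} gives an action $F$ on $A=\varinjlim A_n$, where
\[
A_n=\End(m_n),\qquad F(Y)=\varinjlim F_n(Y),\qquad F_n(Y)=\Hom(m_n,m_n\otimes Y).
\]

\emph{K-theory and traces.} The Bratteli diagram has all multiplicities positive, so $A$ is simple. We have $u_{n+1}X_n=u_n$, each $u_n\colon K^b\to K^q$ is onto, and $u_nx=0$ implies $X_nx=0$. So the $u_n$ identify $K_0(A)$ with $K^q$ as a $\Z[\cC]$-module, and they send $[1]$ to $x^0$. A nonzero positive class $x$ has $\sigma(x)>0$, because $s_n$ is strictly positive. Conversely, if $\sigma(x)>0$ then $x$ is positive by \eqref{eq:asym1}. Hence $\sigma$ is the only state on $K_0(A)$, and $A$ has a unique trace.

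\emph{Full faithfulness.} Let $Y\not\cong\one$ be simple. Let $Q_n$ be the contraction of $F(Y)$ which averages $\xi\mapsto w\xi w^*$ over the unitaries $w\in A_n$. An $A_n$-central vector $\xi\in F_n(Y)$ is a family of morphisms $\xi_{i,x}\colon x\to x\otimes Y$, indexed by the simple objects $(i,x)$ of $\cM^b$ and acting diagonally on the multiplicity spaces. Write $[\,\cdot:\cdot\,]$ for multiplicities. For such $\xi$, the $(j,z)$ component of $Q_{n+1}\xi$ is
\[
\frac1{[m_{n+1}:(j,z)]}\sum_{i,x}[m_n:(i,x)]\sum_W[(X_n)_{ji}:W]\;\Phi_{W,z}(\xi_{i,x}).
\]
By Lemma \ref{lem:kill}, the leading term in \eqref{eq:asym2} contributes nothing. So the double sum is $O(\|\xi\|)$, uniformly in $N_{n+1}$. The denominator is $N_{n+1}d(z)+O(1)$ by \eqref{eq:asym1}. Our second requirement is that $N_{n+1}$ is so large that $\|Q_{n+1}\xi\|\le\frac12\|\xi\|$ for all such $Y$ and $\xi$.

Now let $\xi\in F(Y)$ be central and $\epsilon>0$. Choose $n$ and $\eta\in F_n(Y)$ with $\|\xi-\eta\|<\epsilon$. Since $\xi=Q_{n+1}Q_n\xi$, we get $\|\xi\|\le\epsilon+\frac12(\|\xi\|+\epsilon)$. Hence $\xi=0$.

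\emph{The symmetry.} This is an intertwining argument as in \cite{CHJ}. Up to a unitary module equivalence that fixes the objects of the retained stages, an inductive limit is unchanged when we pass to a subsequence of stages, or replace the connecting functors by unitarily isomorphic module functors. We have the matrix identities $G_{n+1}^\mp G_n^\pm=X_{n+1}X_n$. So restricting to the odd stages, and then to the even stages, gives two equivalences
\[
\cE(X_1,X_2,X_3,\dots)\simeq\cE(G_1^+,G_2^-,G_3^+,\dots)\simeq\cE(X_1,X_2,X_3,\dots).
\]
Their composite $\Gamma$ is a unitary module autoequivalence of $\cE$ with $\Gamma(n,x)\cong(n+1,G_n^+x)$ for odd $n$. As $u_{n+1}G_n^+=\gamma u_n$, it induces $\gamma$ on $K_0(A)$.

Let $H=\Hom(m,\Gamma m)$, with $a\in A$ acting on the left as $\Gamma(a)$. This bimodule is invertible because $m$ and $\Gamma m$ are both generators. The map $\xi\boxtimes h\mapsto\Gamma(\xi)h$ is a unitary $\Hom(m,x)\boxtimes H\to\Hom(m,\Gamma x)$, so $H$ induces $\gamma$. This map and $h\boxtimes\xi\mapsto(h\otimes1_Y)\xi$ give unitary bimodule isomorphisms
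\[
F(Y)\boxtimes H\cong\Hom(m,\Gamma(m\otimes Y)),\qquad H\boxtimes F(Y)\cong\Hom(m,\Gamma(m)\otimes Y).
\]
Let $e_Y$ be composition with the module structure $\Gamma(m)\otimes Y\to\Gamma(m\otimes Y)$ of $\Gamma$. Then \eqref{eq:hexagon} is the coherence axiom for a module functor.
\end{proof}

\subsection{Passing to the crossed product}

Let $\cZ$ be the Jiang--Su algebra. We call a C*-algebra \emph{classifiable} if it is unital, simple, separable, nuclear, $\cZ$-stable and satisfies the UCT.

\begin{prop}\label{prop:crossed}
Let $F$ be a fully faithful action on a simple unital AF-algebra $A$ with unique trace $\tau_A$. Let $H$ be a symmetry with $\tau_A[H]=1$, inducing $\gamma$ on $K_0(A)$. Then $\cC$ has a fully faithful action on a classifiable algebra $B\supseteq A$ with unique trace such that $K_1(B)\cong\ker(1-\gamma)$ and the unital inclusion induces a $\Z[\cC]$-module isomorphism $\coker(1-\gamma)\cong K_0(B)$.
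\end{prop}

\begin{proof}
Let $\cZ_\infty=\bigotimes_\Z\cZ$ and let $\beta$ be its shift. Put $A'=A\otimes\cZ_\infty$, and let $F'$ be the tensor extension of $F$. The algebra $A'$ is simple, has a unique trace $\tau'$, and has the same K-theory as $A$. Let $H'=H\otimes\cZ_\infty$, where $z\in\cZ_\infty$ acts on the left as multiplication by $\beta(z)$. This is a symmetry of $F'$, whose structure maps we again call $e_Y$.

Let $B'=A'\rtimes_{H'}\Z$ be the crossed product by this bimodule \cite{AEE}. It is the universal C*-algebra generated by $A'$ and $H'$ in which multiplication implements the module actions and both inner products. It is $\Z$-graded, with $(H')^{\boxtimes l}$ in degree $l$. By \cite{BGR}, $H'$ corresponds to an automorphism $\alpha$ of $A'\otimes\mathbb K$, and $B'\otimes\mathbb K\cong(A'\otimes\mathbb K)\rtimes_\alpha\Z$. So $B'$ is separable, nuclear and satisfies the UCT. The Pimsner--Voiculescu sequence shows that it has the stated K-groups.

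\emph{The action.} Put $G(Y)=F'(Y)\boxtimes_{A'}B'$. Multiplication $H'\boxtimes_{A'}B'\to B'$ is unitary. Composing it with $e_Y$ gives a unitary $A'$-$B'$ bimodule map
\[
H'\boxtimes_{A'}G(Y)\longrightarrow F'(Y)\boxtimes_{A'}H'\boxtimes_{A'}B'\longrightarrow G(Y).
\]
Through this map each $h\in H'$ acts on $G(Y)$, and by unitarity these operators implement both inner products of $H'$. The universal property therefore gives a left action of $B'$ on $G(Y)$, natural in $Y$. As tensorators we take
\[
G(Y)\boxtimes_{B'}G(Y')=F'(Y)\boxtimes_{A'}F'(Y')\boxtimes_{A'}B'\xrightarrow{\ \mu\boxtimes1\ }G(Y\otimes Y').
\]
They are unitary and associative because the maps $\mu$ are, and they are left $B'$-linear by \eqref{eq:hexagon}. So $G$ is an action, and $K_0(A)\to K_0(B')$ is $\Z[\cC]$-linear by construction.

\emph{An averaging estimate.} Fix $l\neq0$. The degree $l$ part of $G(Y)$ is $(F(Y)\boxtimes H^{\boxtimes l})\otimes\cZ_\infty$, with $\cZ_\infty$ acting on the left through $\beta^l$. Give it the norm $\|\xi\|_2=\tau'(\langle\xi,\xi\rangle)^{1/2}$. There is a unitary of trace zero in $\cZ$ \cite[Theorem 2.1]{Ro}. Let $w_j$ be its copy in the tensor factor with index $2|l|j$. Then the unitaries $y_j=\beta^l(w_j)w_j^*$ are orthonormal for the trace.

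Suppose $\xi=\eta\otimes z$, with $z$ in finitely many tensor factors. Then $w_j\xi w_j^*=\xi y_j$ for all large $j$, and $\|\xi y\|_2\le\|\xi\|\,\|y\|_2$ for all $y$. By linearity and density,
\begin{equation}\label{eq:average}
\Big\|\frac1J\sum_{j=1}^Jw_j\xi w_j^*\Big\|_2\longrightarrow0\quad(J\to\infty)\qquad\text{for every $\xi\in G(Y)$ of degree }l .
\end{equation}
In particular, no nonzero vector of degree $l$ commutes with $A'$.

\emph{Simplicity and the trace.} Taking $Y=\one$ shows that $(H')^{\boxtimes l}\not\cong A'$ for $l\ne0$. So all nonzero powers of $\alpha$ are outer, and $B'$ is simple by Kishimoto's theorem \cite{Kis}.

The trace $\tau'$ induces a trace on $\End(H'_{A'})=A'$ of total mass $\tau_A[H]=1$, which must be $\tau'$ again. This says that $\tau'(h_1h_2^*)=\tau'(h_2^*h_1)$ for $h_1,h_2\in H'$. Hence $\tau'$ composed with the expectation onto $A'$ is a trace on $B'$. Any tracial state on $B'$ restricts to $\tau'$. It vanishes in nonzero degrees by \eqref{eq:average} and the Cauchy--Schwarz inequality. So the trace is unique.

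\emph{Full faithfulness.} Let $Y\not\cong\one$ be simple and let $\xi\in G(Y)$ be central. Its homogeneous components commute with $A'$. Those of nonzero degree vanish by \eqref{eq:average}, and the one of degree zero vanishes by \eqref{eq:slice}. So $\xi=0$.

Finally let $B=B'\otimes\cZ$, with the tensor extension of $G$. This changes neither the K-theory nor the traces, and the action is still fully faithful by \eqref{eq:slice}.
\end{proof}

\begin{thm}\label{thm:cokernel}
Let $f\in M_a(\Z[\cD])$ be a square matrix, acting on $K^a$, and let $L=K^a/fK^a$. Let $\tau\colon L\to\R$ be a homomorphism with dense range such that $\tau(x\cdot Y)=d(Y)\tau(x)$ for all $Y\in\cC$, and let $e\in L$ satisfy $\tau(e)=1$. Then $\cC$ has a fully faithful action on a classifiable algebra $B$ with unique trace $\tau_B$ such that
\[
(K_0(B),[1],\tau_B)\cong(L,e,\tau),\qquad K_1(B)\cong\ker f,
\]
where the first isomorphism is $\Z[\cC]$-linear. The group $K_1(B)$ is free abelian, of the same rank as $L$.
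\end{thm}

\begin{proof}
The element $\sum_{Y\in\Irr(\cC)}Y$ acts on $K$ by a strictly positive matrix. By the Perron--Frobenius theorem, the pullback of $\tau$ to $K^a$ therefore has the form $x\mapsto\sum_i\lambda_id(x_i)$ for some $\lambda\in\R^a$. It vanishes on $fK^a$, so $\lambda\,d(f)=0$.

We claim that $\lambda$ is dense. Otherwise $\sum_i\lambda_id(\Z[\cD])$ is infinite cyclic and stable under multiplication by each $d(W)$, so all $d(W)$ are integers. Then $d(x)/d(z)=d(x\otimes\bar z)/d(z\otimes\bar z)$ is rational for $x,z\in\Irr(\cM)$. So $\tau(L)$ is finitely generated of rank one, which contradicts density.

Now put
\[
\gamma=\begin{pmatrix}1&f\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}\in GL_{2a}(\Z[\cD]).
\]
Then $(\gamma-1)(x,y)=(f(x+y),x)$ on $K^a\oplus K^a$. So the first coordinate identifies $\coker(1-\gamma)$ with $L$, and $\ker(1-\gamma)=0\oplus\ker f$. The row $(\lambda,0)$ is dense and is fixed by $d(\gamma)$. Choose $x^0\in K^{2a}$ lifting $e$, and apply Proposition \ref{prop:AF}. The resulting symmetry has $\tau_A[H]=\sigma(\gamma x^0)=1$, so Proposition \ref{prop:crossed} gives $B$. The last assertion holds because $f$ is an endomorphism of a free abelian group of finite rank.
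\end{proof}

\section{Actions on a prescribed noncommutative torus}

Besides the description of $\tau$ and $T$ recalled in the introduction, we use three known results.

\begin{enumerate}
\item[(F1)] $K_0(A_\Theta)\cong K_1(A_\Theta)\cong\Z^{2^{n-1}}$ \cite{El}. If $\Theta$ is nondegenerate, then $A_\Theta$ is a simple AT-algebra with unique trace \cite{Ph}. It therefore has cancellation of projections, and it is classifiable by \cite{Wi}.
\item[(F2)] Two classifiable algebras with unique trace are isomorphic if their $K_1$-groups are isomorphic and there is an isomorphism of their $K_0$-groups preserving the unit and the trace. See \cite{CGSTW} for this theorem and its history.
\item[(F3)] $A_\Theta$ is Morita equivalent to $C(\T^{n-\nu})\otimes A_{\Theta'}$ for a nondegenerate $\nu\times\nu$ matrix $\Theta'$, where $A_{\Theta'}=\mathbb C$ if $\nu=0$ \cite{EL,Li}.
\end{enumerate}

In (F3), the trace range of $A_{\Theta'}$ is a positive multiple of $T$. So either $\nu=0$ and $t=1$, or $\nu\ge2$ and $2\le t\le2^{\nu-1}$. Any action on $A_{\Theta'}$ gives one on $A_\Theta$, by tensor extension and Morita equivalence.

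\subsection{No-go results}

The first obstruction refines the counting argument of \cite{EJ} by taking the trace into account.

\begin{prop}\label{prop:K}
If $\cC$ acts on $A_\Theta$, then $\tau(x\cdot Y)=d(Y)\tau(x)$ for $x\in K_0(A_\Theta)$ and $Y\in\cC$. In particular \eqref{eq:K} holds.
\end{prop}

\begin{proof}
A tracial state induces a trace on the endomorphisms of the right module $F(Y)$. Restricting it along the left action gives a positive trace on $A_\Theta$ of mass $c(Y)=\tau[F(Y)]$. All tracial states agree on $K_0$, so $\tau(x\cdot Y)=c(Y)\tau(x)$. Thus $c$ is a character of $\Z[\cC]$ which is nonnegative on objects, and $c=d$ by \cite[Proposition 3.3.6]{EGNO}. It follows that $d(Y)T\subseteq T$, and that $\ker\tau\otimes\Q$ is a $\Q[\cC]$-module of dimension $2^{n-1}-t$.
\end{proof}

For degenerate $\Theta$ there is a second obstruction, which the K-theory of $A_\Theta$ does not detect. Let $k\ge3$ be odd and put $\kappa=k+2$. The even part $\PSU(2)_k$ of $\SU(2)_k$ has a commutative fusion ring and self-dual objects. It is tensor generated by the simple object $V$ of dimension $2\cos(\pi/\kappa)$. The fusion matrix of $V$ has the eigenvalues $2\cos(j\pi/\kappa)$ with $j$ odd and $0<j<\kappa$.

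\begin{prop}\label{prop:fibre}
Let $k\ge3$ be odd, $X$ a connected compact metric space, and $B$ a simple unital C*-algebra. If $\PSU(2)_k$ acts on $A=C(X)\otimes B$, then it acts on $B$.
\end{prop}

\begin{proof}
We show that the action has finite orbits in $X$, and that one orbit is a single point.

\emph{Orbits.} For $x\in X$, let $F(Y)_x=F(Y)\boxtimes_AB$, where $A$ acts on $B$ by evaluation at $x$. Let $\Sigma_Y(x)\subseteq X$ be the support of the left action of $C(X)$ on $F(Y)_x$.

Let $R\colon A\to F(\bar Y)\boxtimes F(Y)$ and $\bar R\colon A\to F(Y)\boxtimes F(\bar Y)$ be the images of a standard solution of the conjugate equations. For $z\in C(X)$, let $\ell(z)$ be left multiplication by $z$ on $F(Y)$. Then $P(z)=R^*(1\boxtimes\ell(z))R$ lies in the center $C(X)$ of $A$. Write $P(z)(x)=\int z\,d\rho_x$. The $\rho_x$ are positive measures of mass $d(Y)$ and depend weak* continuously on $x$. If $z$ vanishes on $\Sigma_Y(x)$ then $P(z)(x)=0$, so $\rho_x$ is supported in $\Sigma_Y(x)$.

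The conjugate equations give $\ell(z)=(\bar R^*\boxtimes1)\big(1\boxtimes(1\boxtimes\ell(z))R\big)$, and hence the Pimsner--Popa inequality $\ell(|z|^2)\le d(Y)\,\big(1\boxtimes P(|z|^2)\big)$. In the fibre at $x$ this yields
\[
|z(y)|^2\le d(Y)\int|z|^2\,d\rho_x\qquad(y\in\Sigma_Y(x)).
\]
So each point of $\Sigma_Y(x)$ is an atom of $\rho_x$ of mass at least $1/d(Y)$. Consequently $\Sigma_Y(x)$ is finite and depends continuously on $x$ in the Hausdorff metric. The same is true of the set $O(x)=\bigcup_{Y\text{ simple}}\Sigma_Y(x)$, which contains $x$.

We can now write $F(Y)_x=\bigoplus_{y\in\Sigma_Y(x)}F(Y)_{y,x}$, with nonzero $B$-$B$ bimodules $F(Y)_{y,x}$. Then
\[
F(Y\otimes Y')_x\cong\bigoplus_{y\in\Sigma_{Y'}(x)}F(Y)_y\boxtimes_BF(Y')_{y,x}.
\]
Since $B$ is simple, it acts faithfully on each $F(Y')_{y,x}$. Hence $\Sigma_Y(y)\subseteq O(x)$ for all $y\in O(x)$ and all $Y$. So the action descends to the quotient $\bigoplus_{y\in O(x)}B$ of $A$. It remains to find $x$ with $O(x)=\{x\}$.

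\emph{The shape of an orbit.} Fix $x$. The bimodules $F(Y)_{y,y'}$ with $y,y'\in O(x)$ are dualizable, and $B$ has trivial center. So they have dimensions, which are additive and multiplicative, and a dimension less than $2$ has the form $2\cos(\pi/l)$ with $l\ge2$ an integer \cite{LR}. Let $\Delta_Y$ be the matrix of these dimensions. Then $Y\mapsto\Delta_Y$ represents the fusion ring by symmetric nonnegative matrices.

The matrix $\Delta_V$ is irreducible because $V$ tensor generates. Its Perron--Frobenius eigenvector is an eigenvector of every $\Delta_Y$, and the resulting character is nonnegative on objects, hence equal to $d$. So $\|\Delta_V\|=2\cos(\pi/\kappa)$. The number $-2\cos(\pi/\kappa)$ is not among the eigenvalues of $V$ listed above. Thus the graph of $\Delta_V$ is not bipartite, and
\[
\begin{pmatrix}0&\Delta_V\\ \Delta_V&0\end{pmatrix}
\]
is irreducible. Its entries have the form $2\cos(\pi/l)$ and its norm is $2\cos(\pi/\kappa)$. It is therefore the weighted adjacency matrix of a connected Coxeter graph of finite type with Coxeter number $\kappa$ \cite[Chapter 1]{GHJ}.

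As $\kappa$ is odd, this graph is $I_2(\kappa)$ or $A_{\kappa-1}$. In the first case $O(x)=\{x\}$. In the second, $O(x)$ has $(\kappa-1)/2\ge2$ points, and $\Delta_V$ is the adjacency matrix of a path with a loop at one end. Then exactly one point $y\in O(x)$ satisfies $y\in\Sigma_V(y)$.

\emph{Connectedness.} Suppose that the second case occurs for every $x$. Then $X_1=\{x:x\in\Sigma_V(x)\}$ is a nonempty proper subset of $X$, and it is closed by continuity of $\Sigma_V$. Let $x_i\to x$ with $x\in X_1$. There are points $y_i\in\Sigma_V(x_i)$ converging to $x$. The finite sets $O(x_i)$ converge to $O(x)$ and have the same cardinality as $O(x)$. So the points $x_i,y_i\in O(x_i)$, which have the same limit, coincide for large $i$. Thus $X_1$ is also open, a contradiction.
\end{proof}

The third obstruction depends on the associator. Evington and Gir\'on Pacheco used the de la Harpe--Skandalis determinant to restrict anomalies on algebras such as $\cZ$ and UHF-algebras, where $K_1=0$ \cite{EGP}. We follow their method and keep track of $K_1$. Note that $t=2^{n-1}$ holds for almost every $\Theta$, and that it forces $\Theta$ to be nondegenerate.

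\begin{thm}\label{thm:anomaly}
Let $G$ be a finite nonabelian simple group with a cyclic Sylow $p$-subgroup $P$, and let $\omega\in H^3(G,\R/\Z)$ have order divisible by $p$. If $t=2^{n-1}$, then $\Hilb(G,\omega)$ satisfies \eqref{eq:K} but does not act on $A_\Theta$.
\end{thm}

For example, take $G=A_5$, $p=5$ and a generator $\omega$ of $H^3(A_5,\R/\Z)\cong\Z/30$. The category $\Hilb(A_5)$ has the same fusion ring and acts on every C*-algebra.

\begin{proof}
Condition \eqref{eq:K} is immediate. Suppose that $F$ is an action on $A=A_\Theta$. The determinant of \cite{HS} is a surjective homomorphism from the identity component of $U_\infty(A)$ to $\R/T$, sending $e^{2\pi ih}$ to the trace of $h$. By the Whitehead lemma, its kernel contains all commutators of $U_\infty(A)$. The quotient $\mathcal U$ of $U_\infty(A)$ by this kernel is therefore an abelian group, and there is an exact sequence
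\[
0\to\R/T\to\mathcal U\to K_1(A)\to0 .
\]
A unitary $w$ on a finitely generated projective Hilbert module has a class $[w]\in\mathcal U$. The rule $[w]\cdot g=[w\boxtimes1_{F(g)}]$ makes this a sequence of right $G$-modules. The action on $\R/T$ is trivial, because $F(g)$ preserves the trace by Proposition \ref{prop:K}.

Let $E$ be a finitely generated projective Hilbert module and put $s=\tau[E]$. Since $\tau$ is injective and $A$ has cancellation, there are unitaries $w_g\colon E\boxtimes F(g)\to E$. Define unitaries $c(g,h)$ on $E$ by
\[
w_h(w_g\boxtimes1)=c(g,h)\,w_{gh}\,(1\boxtimes\mu_{g,h}).
\]
Expand $w_l(w_h\boxtimes1)(w_g\boxtimes1\boxtimes1)$ in the two possible ways. The two composites of tensorators differ by the scalar $e^{\pm2\pi i\omega(g,h,l)}$, with a sign fixed by convention. Hence
\[
[c(g,h)]\cdot l+[c(gh,l)]-[c(g,hl)]-[c(h,l)]=\pm s\,\omega(g,h,l)\in\R/T .
\]
So the class of $s\omega$ vanishes in $H^3(G,\mathcal U)$. It thus lies in the image of the connecting map
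\[
H^2(G,K_1(A))\to H^3(G,\R/T)\cong H^4(G,T)\cong H^3(G,\R/\Z)\otimes T,
\]
where it corresponds to $\omega\otimes s$. These numbers $s$ generate $T$, so the image contains $(\Z/p)^t$. Hence the finite group $H^2(G,K_1(A))$ has $p$-rank at least $2^{n-1}$.

On the other hand, let $\Lambda=K_1(A)/K_1(A)^G$. Since $G$ is perfect, $H^2(G,\Z)=0$, so $H^2(G,K_1(A))$ embeds in $H^2(G,\Lambda)$. The $p$-part of the latter embeds in $H^2(P,\Lambda)$, which is a quotient of $\Lambda^P$ because $P$ is cyclic. So $\rank\Lambda^P\ge2^{n-1}$. In particular $\Lambda\neq0$. As $\Lambda\otimes\Q$ has no invariant vectors and $G$ is simple, $G$ acts faithfully on it. This gives $\rank\Lambda^P<\rank\Lambda\le2^{n-1}$, a contradiction.
\end{proof}

\subsection{Actions on simple noncommutative tori}

By a \emph{lattice} over a ring we mean a right module which is free of finite rank over $\Z$. If $d(Y)T\subseteq T$ for all $Y\in\cC$, then $T$ is a $\Z[\cC]$-lattice through $d$.

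\begin{prop}\label{prop:square}
Let $\Theta$ be nondegenerate, with $d(Y)T\subseteq T$ for all $Y\in\cC$. Let $L=T\oplus L'$ be a direct sum of $\Z[\cC]$-lattices, of total rank $2^{n-1}$. Suppose that $L\cong K^a/fK^a$ for some $\cM$ and some square matrix $f$ as in Theorem \ref{thm:cokernel}. Then $\cC$ has a fully faithful action on $A_\Theta$.
\end{prop}

\begin{proof}
The group $T$ is free, so there is a group isomorphism $K_0(A_\Theta)\to L$ which carries $\tau$ to the projection $L\to T$. Let $e$ be the image of $[1]$. Since $t\ge2$, the group $T$ is dense. Theorem \ref{thm:cokernel} gives a fully faithful action on a classifiable algebra $B$ with unique trace, with the same $K_0$-group, unit and trace as $A_\Theta$, and with $K_1(B)\cong\Z^{2^{n-1}}$. By (F1) and (F2), $B\cong A_\Theta$.
\end{proof}

\begin{lem}\label{lem:present}
Let $\mathcal R$ be a ring generated by $x_1,\dots,x_g$, and let $L$ be an $\mathcal R$-lattice of rank $\ell$. Let $M_s\in M_\ell(\Z)$ be the matrix of $x_s$ in a basis of $L$. Then $L$ is the cokernel of the block matrix
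\[
(x_1-M_1,\ \dots,\ x_g-M_g)\colon\ \mathcal R^{g\ell}\to\mathcal R^\ell .
\]
\end{lem}

\begin{proof}
The cokernel has generators $e_1,\dots,e_\ell$ and relations $e_ix_s=\sum_je_j(M_s)_{ji}$. The $\Z$-span of the $e_i$ is stable under each $x_s$, so it is the whole cokernel. The natural map to $L$ sends the $e_i$ to a $\Z$-basis, so it is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Necessity is Proposition \ref{prop:K}. Assume \eqref{eq:K}. We apply Proposition \ref{prop:square} with $\cM=\cD=\cC$, so that $K=\Z[\cC]$. Every finite-dimensional $\Q[\cC]$-module is spanned by a lattice, so each element of $S(\cC)$ is the rank of a lattice.

In case (a), take any lattice $L'$ of rank $2^{n-1}-t$. By Lemma \ref{lem:present} with $g=1$, the lattice $T\oplus L'$ is the cokernel of a square matrix.

In case (b) we may assume $r\ge2$, so that $\Z[\cC]$ has $g=r-1$ generators. Write $2^{n-1}-t$ as a sum of dimensions of simple $\Q[\cC]$-modules. Each summand is at most $r$. Among any $r$ integers, some nonempty subfamily has sum divisible by $r$. Removing such subfamilies until fewer than $r$ summands remain, we get
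\[
2^{n-1}-t=s+jr,\qquad s\in S(\cC),\quad s<r^2,\quad j\ge0 .
\]
Let $L_0$ be the direct sum of $T$ and a lattice of rank $s$, and put $\ell=t+s$. By hypothesis, $jr=2^{n-1}-\ell\ge(r^2-1)\ell$, so $\ell+j\ge g\ell$. We can therefore pad the $\ell\times g\ell$ matrix of Lemma \ref{lem:present} for $L_0$ with zeros to a square matrix of size $\ell+j$. Its cokernel is $L_0\oplus\Z[\cC]^j$, which has rank $2^{n-1}$.
\end{proof}

\subsection{Actions of $\SU(2)_k$}\label{sec:su2}

Put $\kappa=k+2$ and $\delta=2\cos(\pi/\kappa)$. The fusion ring of $\SU(2)_k$ is generated by the fundamental object. This object has dimension $\delta$, and its fusion matrix has the eigenvalues $2\cos(j\pi/\kappa)$ for $0<j<\kappa$. So the simple modules over the rational fusion algebra have the dimensions $\varphi(l)/2$, where $l>2$ divides $2\kappa$.

If $\kappa$ is even, then $l=4$ gives the dimension $1$. If $\kappa$ is odd, then each such $l$ is divisible by an odd prime $p\mid\kappa$, and $\varphi(l)/2$ is a multiple of $\varphi(p)/2=\lfloor p/2\rfloor$. In both cases $S(\SU(2)_k)=S_k$. For odd $k$ we also have $S(\PSU(2)_k)=S_k$, because replacing $j$ by $\kappa-j$ only changes the sign of the eigenvalue.

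\begin{proof}[Proof of Theorem \ref{thm:su2}]
(1) The condition $\delta T\subseteq T$ is necessary by Proposition \ref{prop:K}, so we assume it. Since $k\ge2$, the number $\delta$ is irrational. Hence $\nu\ge2$ and $t\le2^{\nu-1}$. Let $\Theta'$ be as in (F3), with $\Theta'=\Theta$ if $A_\Theta$ is simple.

If $2^{\nu-1}-t\in S_k$, then Theorem \ref{thm:general}(a) gives a fully faithful action on $A_{\Theta'}$, and hence an action on $A_\Theta$.

Conversely, suppose that $\SU(2)_k$ acts on $A_\Theta$. If $k$ is even, then $S_k$ contains all nonnegative integers and there is nothing more to prove. If $k$ is odd, then $\PSU(2)_k$ acts on $C(\T^{n-\nu})\otimes A_{\Theta'}$. By Proposition \ref{prop:fibre} it acts on $A_{\Theta'}$, and Proposition \ref{prop:K} gives $2^{\nu-1}-t\in S_k$.

(2) The degree of $\delta$ is $D=\varphi(2\kappa)/2$, which lies in $S_k$. If $\SU(2)_k$ acts on $A_\Theta$, then $T\otimes\Q$ is a vector space over $\Q(\delta)$, so $t$ is a positive multiple of $D$. By (1), $2^{\nu-1}-D\in S_k$. As $\nu\le n$, this proves the lower bound.

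Now let $n$ be least with $2^{n-1}-D\in S_k$. By (1), it suffices to find a nondegenerate $n\times n$ matrix with $T=\Z[\delta]$. Let $n_0\le n$ be least with $2^{n_0-1}\ge D$. Put $a_1=0$ and $a_i=2^{i-2}$ for $i\ge2$, and define
\[
\Theta_{ij}=\delta^{a_i+a_j}\qquad(1\le i<j\le n_0).
\]
A skew-symmetric matrix of even size with all entries above the diagonal equal to $1$ has Pfaffian $1$. So the principal submatrix of $\Theta$ on a set $I$ of even size has Pfaffian $\delta^{\sum_{i\in I}a_i}$. These exponents run through $0,1,\dots,2^{n_0-1}-1$. Hence $T=\Z[\delta]$. Since $t=D>2^{n_0-2}$, the matrix is nondegenerate.

If $D=2$, then $n=n_0=2$ and we are done. If $D\ge3$, we increase the size one step at a time. Let $\Theta$ be nondegenerate of size $m$, with $T=\Z[\delta]$. The rational vector space $\Q^m+\Theta\Q^m$ has dimension at most $2m<Dm$, so there is a column $c\in\Z[\delta]^m$ outside it. The matrix
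\[
\begin{pmatrix}\Theta&c\\-c^{\mathsf T}&0\end{pmatrix}
\]
again has trace range $\Z[\delta]$. It is nondegenerate, since $\Theta x+cy\in\Q^m$ with $x\in\Q^m$ and $y\in\Q$ forces first $y=0$ and then $x=0$.
\end{proof}

\begin{cor}
Let $k\ge2$ and let $\theta$ be irrational. Then $\SU(2)_k$ acts on $A_\theta$ if and only if $k=2$, $3$ or $4$ and $\theta$ is $GL_2(\Z)$-equivalent to $\sqrt2$, $\frac{1+\sqrt5}2$ or $\sqrt3$ respectively.
\end{cor}

\begin{proof}
Here $T=\Z+\theta\Z$ and $2^{\nu-1}-t=0$, so the only condition is $\delta T\subseteq T$. This forces $\delta$ to be quadratic, which means $k\le4$. In these three cases $\Z[\delta]$ is a principal ideal domain. So the condition says that $\Z+\theta\Z$ is a real multiple of $\Z+\delta\Z$.
\end{proof}

\begin{rem}\label{rem:examples}
If $k\ge2$ and $k+2$ is divisible by $2$ or $3$, the least dimension is $\lceil\log_2\varphi(2k+4)\rceil$. It can be larger otherwise. For $k=75$ we have $D=30$, and $S_k$ is generated by $3$ and $5$, so the least dimension is $7$. In this example, let $\Theta$ be the $6\times6$ matrix with $T=\Z[\delta]$ constructed above. The degenerate $7$-torus $C(\T)\otimes A_\Theta$ satisfies \eqref{eq:K} but carries no action of $\SU(2)_{75}$. So $\nu$ cannot be replaced by $n$ in Theorem \ref{thm:su2}.

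The category $\SU(2)_1$ is $\Hilb(\Z/2,\omega)$ with $\omega$ nontrivial. It acts on every simple $A_\Theta$ by Theorem \ref{thm:general}(a). It acts on $C(\T)$ through the half turn $\alpha$, since $\alpha^2=\operatorname{Ad}z$ and $\alpha(z)=-z$ (compare \cite{Jo}). By (F3), it acts on every degenerate $A_\Theta$ as well.
\end{rem}

\subsection{Actions of generalized Haagerup categories, the even part of $E_8$, and $\PSU(2)_{15}$}\label{sec:other}

We finish with the families for which \cite{EJ} gives an action on one torus.

A Haagerup--Izumi category $\cH$ over a finite abelian group $G$ has simple objects $g$ and $g\rho$ for $g\in G$, with $g\otimes\rho\cong\rho\otimes g^{-1}$ and $\rho\otimes\rho\cong\one\oplus\bigoplus_gg\rho$. The dimension of $\rho$ is the irrational number $\phi_G=\frac12\big(|G|+\sqrt{|G|^2+4}\big)$. Izumi \cite[Section 2]{Iz1} calls $\cH$ a \emph{generalized Haagerup category} if the associator on $G$ is trivial and the isomorphisms $g\otimes\rho\cong\rho\otimes g^{-1}$ can be chosen multiplicatively. The obstruction to the second condition lies in $H^1(\Z/2,H^2(G,\T))$, so it vanishes when $G$ is cyclic or has odd order.

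\begin{thm}
Let $\cC$ be a unitary generalized Haagerup category, the even part of an $E_8$ subfactor, or $\PSU(2)_{15}$. Put $\alpha=\phi_G$, $1+2\cos\frac\pi{15}$ or $2\cos\frac\pi{17}$ respectively. For arbitrary $\Theta$, the category $\cC$ acts on $A_\Theta$ if and only if $\alpha T\subseteq T$. If $A_\Theta$ is simple, the action can be chosen fully faithful.
\end{thm}

\begin{proof}
In each case $d(\Z[\cC])=\Z[\alpha]$, and the degree $D$ of $\alpha$ is $2$, $4$ or $8$. Necessity is Proposition \ref{prop:K}. Suppose that $\alpha T\subseteq T$. Then $t\ge2$, and by (F3) we may assume that $\Theta$ is nondegenerate. The number $D$ is a power of $2$ dividing $t\le2^{n-1}$, so it also divides $2^{n-1}-t$. Thus $L=T\oplus\Z[\alpha]^j$ has rank $2^{n-1}$ for some $j\ge0$, and \eqref{eq:K} holds.

In the last two cases, the fusion rules (listed in \cite{EJ}) show that the simple object of dimension $\alpha$ generates the fusion ring. So Theorem \ref{thm:general}(a) applies.

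In the first case we use the rank two module category of \cite{EJ}. Let $Q=\bigoplus_gg$ be the group algebra, and let $\cM$ be the category of left $Q$-modules. Its simple objects are $Q$ and $Q\otimes\rho$. The multiplicative isomorphisms $g\otimes\rho\cong\rho\otimes g^{-1}$ make $Q\otimes\rho$ a $Q$-$Q$ bimodule, that is, an object $\pi\in\cD$, and $d(\pi)=\alpha$. The map $x\mapsto d(x)/d(Q)$ identifies $K$ with $\Z[\alpha]$, and objects of $\cC$ and $\cD$ then act by multiplication by their dimensions. Let $M$ be the integer matrix of $\alpha$ on $L$. By Lemma \ref{lem:present} for $\Z[\alpha]$, the square matrix $f=\pi-M$ has cokernel $L$. Now apply Proposition \ref{prop:square}.
\end{proof}

\end{document}
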